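# Density and domination govern the semirandom graph process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every $n$-vertex graph $H$ can be built in the semirandom graph process in $O\big((m+\log(n/\gamma))\,n\big)$ rounds, where $m$ is the maximum density of $H$ and $\gamma$ is its domination number. No bound on the degrees is needed. This is optimal for each individual $H$, unless the density of $H$ is carried only by superexponentially small subgraphs. We also find the leading constant in two regimes. Every tree or planar graph with $\gamma=o(n)$ takes $(1+o(1))\,n\log(n/\gamma)$ rounds. Every graph of maximum degree $e^{o(m)}$ can be built in $(1+o(1))\,mn$ rounds. In particular, the worst case over $d$-degenerate graphs of maximum degree $\Delta$ is $\Theta((d+\log\Delta)n)$. This answers a question of Ben-Eliezer, Gishboliner, Hefetz and Krivelevich.

## 1. Introduction

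The semirandom graph process [4] starts with the empty graph on $[n]$. In each round Builder is offered a uniformly random vertex and joins it to a vertex of his choice.

Let $H=H_n$ be any sequence of $n$-vertex graphs, with isolated vertices allowed. We write $\tau(H)\le f$ if some strategy builds a copy of $H$ within $f$ rounds with high probability (whp) as $n\to\infty$. We write $\tau(H)\ge f$ if every strategy whp needs at least $f$ rounds. Logarithms are natural.

### Previous results

The known general bounds are in terms of the maximum degree $\Delta$.

- Answering a question of Alon, Ben-Eliezer, Gishboliner, Hefetz and Krivelevich [3] proved $\tau(H)\le(3/2+o_\Delta(1))\Delta n$, with $1/2$ in place of $3/2$ when $\Delta\gg\log n$.
- Anastos, Collares, Erde, Kang, Schmid and Sorkin [1] proved $\tau(H)\le(1/2+o_\Delta(1))\Delta n$ for all $\Delta$. Their strategy has error term $O(\Delta^{0.99}n)$.
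- For forests, [3] gives $\tau(H)=O(n\log\Delta)$ and shows that some forests need this many rounds. Problem 1.9 of [3] (arXiv numbering) asks how many rounds are required for $d$-degenerate graphs of maximum degree $\Delta$.

There are also numerical bounds for perfect matchings [6], Hamilton cycles [5] and triangle factors [8]. For graphs of fixed size the order of magnitude is known [2, 4].

### New results

Let $\gamma$ be the domination number of $H$, and put
$$m=\max\Big\{1,\ \Big\lceil\max_{S\neq\emptyset} \frac{e(S)}{|S|}\Big\rceil\Big\},\qquad L=\log\frac n\gamma ,$$
where $e(S)$ is the number of edges inside $S\subseteq V(H)$. Note that $L\le\log(\Delta+1)$, and that $m\le d$ if $H$ is $d$-degenerate with $d\ge1$.

**Theorem 1.** *For every $\eta>0$ there is $C_\eta$ such that every $H$ satisfies*
$$(1-\eta)Ln-C_\eta n\ \le\ \tau(H)\ \le\ (1+\eta)Ln+C_\eta mn .$$
*Suppose moreover that, for some constant $K$, the graph $H$ has a subgraph with $s\ge e^{-Km}n$ vertices and at least $ms/K$ edges. Then $\tau(H)=\Theta((m+L)n)$.*

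The extra hypothesis holds whenever the average degree of $H$ is $\Omega(m)$. It holds for every $H$ with $m=\Omega(\log n)$.

**Corollary 2.**

*(a) Let $H$ have bounded degeneracy and no isolated vertices; for example, $H$ may be any tree or connected planar graph. Then $\tau(H)=\Theta(n\log(n/\gamma))$. If $\gamma=o(n)$, then $\tau(H)=(1+o(1))\,n\log(n/\gamma)$.*

*(b) Every $d$-degenerate graph of maximum degree at most $\Delta$ can be built in $O((d+\log\Delta)n)$ rounds. This is best possible for all $1\le d\le\Delta<n$.*

Part (a) follows because $e(H)\ge n/2$ and $\gamma\le n/2$. For sharpness in (b), take $\lfloor n/(d+1)\rfloor$ disjoint copies of $K_{d+1}$, or a spanning forest of $\lceil n/(\Delta+1)\rceil$ stars.

The next theorem replaces $\Delta/2$ in the main theorem of [1] by the density $m$, which may be almost as small as $\log\Delta$.

**Theorem 3.** *If $H$ has maximum degree at most $\Delta$, where $\Delta\ge2$, then*
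$$\tau(H)\le\Big(m+O\big(\sqrt{m\log\Delta}+\sqrt m\,\log^2m+\log\Delta\big)\Big)n .$$
*Conversely, if $m$ is large and $m^4\le\Delta\le e^m$, then a spanning union of disjoint copies of $K_{m,\Delta}$ has $\tau\ge\big(m+\Omega(\sqrt{m\log\Delta})\big)n$.*

Thus even the second-order term is optimal when $\log^4m\le\log\Delta\le m$. If $\log\Delta=o(m)$ and some subgraph on $e^{-o(m)}n$ vertices has density $(1-o(1))m$, then Proposition 5(b) below gives $\tau(H)=(1+o(1))mn$. Since $m\le\lceil\Delta/2\rceil$, Theorem 3 also improves the bound of [1] to $(\Delta/2+O(\sqrt\Delta\log^2\Delta))n$.

Finally, we characterise the graphs that can be built in linear time, up to a constant in an exponent. The $k$-core of $H$ is its largest subgraph of minimum degree at least $k$.

**Theorem 4.** *If $\tau(H)=O(n)$, then $\gamma=\Omega(n)$, and for all $k$ above some constant the $k$-core has at most $k^{-k/5}n$ vertices. Conversely, the same conditions with $k^{-200k}$ in place of $k^{-k/5}$ imply $\tau(H)=O(n)$.*

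We do not determine the order of $\tau(H)$ in general when the density comes only from very small subgraphs. Nor do we find the leading constant when $m$ and $L$ are comparable, which includes matchings and Hamilton cycles.

### Method

Earlier proofs repair a failed vertex by swapping it with another. Moving a vertex of very large degree in this way creates new failures among its neighbours. Proposition 9 controls this cascade, and embeds any graph on at most $n/2$ vertices in $O(mn)$ rounds. A fractional packing, dual to domination, then supplies places for the rarely offered vertices.

Lemma 6 abstracts the iterated role-switching of [3] and the final phase of [1]. Section 7 iterates the bridging idea of [1], in which the neighbours of a failed vertex supply edges to its replacements.

## 2. Conventions

We call the vertices of the target graph *slots* and the vertices of Builder's graph *hosts*. A set $A$ of slots is *embedded* if it is placed injectively on hosts and all edges of $H[A]$ are present. The remaining hosts are *free*. Builder may skip a move. Case distinctions are made by passing to subsequences.

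As in [1], we work in continuous time. Each host has an independent rate-one Poisson clock and is offered when its clock *rings*. By Chebyshev's inequality, the number of rounds by time $t\ge1$ is whp $(t\pm\sqrt t)n$. This error is absorbed in all our statements.

A host is *lazy* in a period of length $\theta$ if it rings fewer than $\theta/2$ times in that period. This has probability at most $e^{-\theta/8}$. We also use
$$\Pr(\mathrm{Po}(t)<k)\le\eta^{-k}e^{-(1-\eta)t}\qquad(0<\eta<1),\tag{1}$$
$$\Pr(\mathrm{Po}(\theta)\ge k)\ge(1-e^{-\theta/k})^k\ge(\theta/2k)^k\qquad(\theta\le1).\tag{2}$$
If $X$ is a sum of independent indicators and $\delta\le1/2$, then Chebyshev's inequality gives
$$\mathbb EX\le\delta^2N\quad\Longrightarrow\quad\Pr(X>\delta N)\le4/N.\tag{3}$$

By Hakimi's theorem [7], a graph in which $e(S)\le k|S|$ for all $S$, with $k$ an integer, has an orientation with all outdegrees at most $k$.

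For disjoint sets of slots $W$ and $A$, we say that $W$ is *$d$-sparse over $A$* if
$$e(S)+e(S,A)\le d|S|\qquad\text{for all }S\subseteq W.$$
This property is preserved when $W$ or $A$ shrinks. Throughout, $d$ is a positive integer.

## 3. Lower bounds

These bounds use only the number of offers to each host. They therefore hold even if Builder knows all offers in advance.

**Proposition 5.**

*(a) $\tau(H)\ge(1-\eta)Ln-O_\eta(n)$.*

*(b) If $H$ has a subgraph with $s$ vertices and $\rho s>0$ edges, and $\kappa=\log(en/s)$, then*
$$\tau(H)\ge n\max\{\rho-2\sqrt{\rho\kappa},\ \rho e^{-1-2\kappa/\rho}\}.$$

*(c) The lower bound in Theorem 3 holds.*

*Proof.* For $1\le s\le n$ and $\kappa=\log(en/s)$, there are at most $e^{s\kappa}$ sets of $s$ hosts, and $e^{-s\kappa}\le1/n$.

For (b), some $s$ hosts must receive at least $\rho s$ offers in total. By the Chernoff and union bounds, the probability that this happens within $tn$ rounds, where $t<\rho$, is at most $e^{s\kappa-sh(t)}$. Here
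$$h(t)=\rho\log(\rho/t)-\rho+t\ge(\rho-t)^2/(2\rho).$$
Each of the two stated values of $t$, if positive, has $h(t)\ge2\kappa$.

For (a) and (c), note that whp every $s$ hosts ring at most $2s(t+\kappa)$ times in total by time $t$. Indeed, the failure probability is at most $e^{s\kappa}e^{(e-1)st-2s(t+\kappa)}\le e^{-s\kappa}$.

Suppose $S$ is a set of $s$ slots, and every other slot has at least $k$ neighbours in $S$. In a copy of $H$, a host that rang fewer than $k$ times either holds a slot of $S$ or received an edge on a ring of such a host. Hence whp, if $H$ is built by time $t$,
$$\#\{\text{hosts with fewer than $k$ rings}\}\le s(1+2t+2\kappa).\tag{4}$$

For (a), we may assume $L$ is large. Take $k=1$, $s=\gamma$ and $t=L-\log L-3$. The left side of (4) is binomial with mean $e^3\gamma L\ge\log n$, so whp it exceeds $10\gamma L$. The right side is at most $5\gamma L$.

For (c), let $S$ be the union of the sides of size $m$. Take $k=m$ and $t=m-1+\frac13\sqrt{(m-1)\log\Delta}$. The right side of (4) is $O(m^2n/\Delta)=O(n\Delta^{-1/2})$. By Stirling's formula and $x-\log(1+x)\le x^2/2$,
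$$\Pr(\mathrm{Po}(t)=m-1)=\Omega(m^{-1/2}\Delta^{-1/18}),$$
which is at least $\Delta^{-1/4}$. So whp the left side of (4) is at least $n\Delta^{-1/4}/2$, and (4) fails. ∎

Parts (a) and (b) give all the lower bounds in Theorem 1.

## 4. Embedding very small sets

Consider $b$ *tasks* and $N$ *resources*. In a *trial of length $\theta$*, Builder assigns disjoint sets of unspent resources to the unfinished tasks and plays for time $\theta$. Given the past, the assigned resources succeed independently. A task with a successful resource is finished, and spends one such resource.

**Lemma 6.** *Let $k$ be large. Suppose that for every $\theta\le1$, each resource in a trial of length $\theta$ succeeds with probability at least $(\theta/2k)^k$.*

*(a) If $b\le k^{-8k}N$, then all tasks can be finished in time $O(k^2(b/N)^{1/(2k)})$, with failure probability at most $be^{-\sqrt N/8}$.*

*(b) Suppose that trials of length $\theta_0$ have success probability at least $p$, and that $b\le pN/(2k^2)$. Then all tasks can be finished in time $\theta_0+1$, with failure probability $O(1/N)$.*

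*Proof.* (a) When $b'$ tasks remain, give each of them $s=\lfloor N/(2b')\rfloor\ge N/(4b')$ resources, and take $\theta=2ks^{-1/(2k)}\le1$. A resource succeeds with probability at least $s^{-1/2}$, so a task fails with probability at most $e^{-\sqrt s}$. The probability that at least half the tasks fail is at most
$$2^{b'}e^{-b'\sqrt s/2}\le e^{-b'\sqrt s/4}\le e^{-\sqrt N/8}.$$
If this never happens, there are at most $b$ trials. Their total length is at most
$$\sum_{i\ge0}2k\,(4b2^{-i}/N)^{1/(2k)}=O(k^2(b/N)^{1/(2k)}).$$

(b) Run one trial of length $\theta_0$ with at least $k^2/p$ resources per task. Each task fails with probability at most $e^{-k^2}$. By (3), with probability $1-O(1/N)$ at most $e^{-k^2/2}N$ tasks remain. At least $N/2$ resources remain, so (a) applies and takes time at most $1$. ∎

**Lemma 7.** *Let $d$ be large. Suppose $A$ is embedded, $W$ is $d$-sparse over $A$, there are $N$ free hosts, and $|W|\le d^{-50d}N$. Then the embedding can be extended to $W$ in time $1/d$, with failure probability at most $Ne^{-\sqrt N/12}$.*

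*Proof.* In any $S\subseteq W$, at least half the slots have at most $4d$ neighbours in $S\cup A$. These slots contain an independent set of size at least $|S|/(10d)$. Removing such sets repeatedly partitions $W$ into independent sets $W_0,W_1,\dots$ with $|W_i|\le e^{-i/(10d)}|W|$.

Embed these sets in reverse order. Each slot then has at most $4d$ embedded neighbours when its turn comes, so any free host that rings $4d$ times can take it. Apply Lemma 6(a), using (2), with $k=4d$ and with the at least $N/2$ free hosts as resources. The total time is
$$O\Big(d^2(2|W|/N)^{1/(8d)}\sum_{i\ge0}e^{-i/(80d^2)}\Big)=O(d^{-2}).\qquad∎$$

### Layers

Let $d$ be large, and let $W$ be $d$-sparse over $A$. Put
$$B=d\log^2d,\qquad \ell=\lceil50d\log d\rceil .$$
Set $V_0=W$. Let $V_{i+1}$ consist of the slots of $V_i$ that have more than $8d$ neighbours in $V_i\cup A$, or more than $d^{60d}$ neighbours in $W$. Then $|V_{i+1}|\le|V_i|/4+2d^{1-60d}|W|$, and so
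$$|V_\ell|\le d^{-55d}|W|.\tag{5}$$

Call $V_\ell$ the *base*, and put $R=W\setminus V_\ell$. For $i<\ell$, *layer $i$* is $V_i\setminus V_{i+1}$. The *parents* of a slot in layer $i$ are its neighbours in $V_i\cup A$. We record three facts.

- Each slot of $R$ has at most $8d$ parents.
- Every edge of $H[A\cup W]$ that meets $R$ joins a slot of $R$ to one of its parents.
- $H[R]$ has maximum degree at most $d^{60d}$.

For $F\subseteq R$, let $F^\downarrow\supseteq F$ be the set of slots reachable from $F$ by a path in $H[R]$ along which the layer index strictly decreases.

Fix $N\ge|W|$. Call a random set $F\subseteq R$ *rare* if the following hold, possibly conditionally on an initial part of the process.

- $\Pr(v\in F)\le e^{-64B}$ for each $v$.
- For each $v$, the events $v\in F$ and $w\in F$ are independent for all but at most $f(d)\sqrt N$ slots $w$. Here $f$ is a fixed function of $d$ alone.

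**Lemma 8.** *The set $F^\downarrow$ is $8d$-sparse over $(A\cup W)\setminus F^\downarrow$. If $F$ is a union of at most $d$ rare sets, then $|F^\downarrow|\le e^{-2B}N$ with probability $1-o(1)$ as $N\to\infty$, uniformly in $d$.*

*Proof.* If $v\in F^\downarrow$, every neighbour of $v$ in $(A\cup W)\setminus F^\downarrow$ is a parent of $v$. So for $S\subseteq F^\downarrow$, every edge counted in the definition of sparseness joins a slot of $S$ to one of its parents. This proves the first claim.

Let $\omega(v)=|\{v\}^\downarrow|$, which is bounded by a function of $d$. Reversing a descending path gives a sequence of steps to parents, so
$$\sum_{v\in R}\omega(v)\le(8d+1)^\ell N\le e^{60B}N.$$
For a single rare set $F$, put $X=\sum_{v\in F}\omega(v)\ge|F^\downarrow|$. Then $\mathbb EX\le e^{-4B}N$ and $\operatorname{Var}X=O_d(N^{3/2})$. The Markov and Chebyshev inequalities give
$$\Pr(X>e^{-3B}N)\le\min\{e^{-B},\,O_d(N^{-1/2})\}.$$
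Even after multiplication by $d$, this tends to zero uniformly in $d$: the first bound handles $d\to\infty$, and the second handles bounded $d$. A union bound finishes the proof. ∎

## 5. Embedding without a degree bound

**Proposition 9.** *Suppose $A$ is embedded, $W$ is $d$-sparse over $A$, and there are $N\ge2|W|$ free hosts. Then the embedding can be extended to $W$ in time $O(d)$. The failure probability tends to zero as $N\to\infty$, uniformly in all other data.*

*Proof.* We may assume $d$ is large. Form the layers, and embed the base using (5) and Lemma 7. Give each slot of $R$ its own free host, called its *primary*. The primary of an already embedded slot is its host.

**Strategy.** Put $g=\lceil d^{0.1}\rceil$ and $h=\lceil d^{0.5}\rceil$. Play periods $0,1,\dots,g$, followed by a *final* period. Period $0$ and the final period have length $40d$. The others have length $2gh$. The total time is $O(d)$.

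For $v\in R$, let $\mu(v)$ be the first period in $\{0,\dots,g\}$ in which the primary of $v$ is lazy. If there is none, put $\mu(v)=g+1$. If $\mu(v)\le g$, call $v$ *marked*, and give it $g$ new free hosts, its *backups*, at the end of period $\mu(v)$. The *candidates* of a slot are its primary and its backups.

Whenever a candidate of $v\in R$ rings, join it to a candidate of a parent of $v$ to which it is not yet adjacent. Give priority to the primaries of the parents.

Slots are marked independently, each with probability at most $p=(g+1)e^{-gh/4}$. By (3), whp at most $g\sqrt p\,N\le N/2$ backups are needed, so enough hosts are available.

For the analysis, give each slot of $R$ in advance $g+1$ independent clocks. These drive its candidates from the moment they are recruited. This does not change the law of the process, because future rings are independent of the past.

Call $v$ *crowded* if more than $h$ of its parents are marked. If $v$ is not crowded, its parents have at most $8d$ primaries and $gh$ backups in total. For such $v$ the following hold.

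1. A candidate of $v$ that is not lazy in the final period ends up adjacent to all candidates of all parents of $v$.
2. If $\mu(v)\ge1$, the primary of $v$ is joined to the primaries of all its parents in period $0$.
3. If $u$ is a marked parent of $v$ and $\mu(v)>\mu(u)+1$, the primary of $v$ is joined to all backups of $u$. Indeed, it rings at least $gh$ times in period $\mu(u)+1$.

**Choosing the embedding.** Call $v\in R$ *sleepy* if its primary is lazy in the final period. Let $S$ be the smallest set containing

- every sleepy $v$ with $\mu(v)=0$, and
- every sleepy $v$ that has a parent $u\in S$ with $\mu(v)\le\mu(u)+1$.

Consider a shortest derivation of $v\in S$. It shows that $v$ ends a path of at least $\mu(v)+1$ distinct sleepy slots, each a parent of the next.

Let $F$ consist of the slots $v\in R$ for which at least one of the following holds:

- $v$ is crowded;
- $v$ is marked and all its backups are lazy in the final period;
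- $v$ ends a path of $g+2$ distinct sleepy slots, each a parent of the next.

Every $v\in S\setminus F$ is marked. Place it on a backup that is not lazy in the final period. Place every other slot of $R\setminus F$ on its primary.

We claim that this embeds $(A\cup W)\setminus F$. Consider $v\in R\setminus F$ and a parent $u\notin F$. If $v\in S$ or $v$ is not sleepy, the edge $uv$ is present by item 1. Otherwise $v$ is sleepy and outside $S$, so $\mu(v)\ge1$. If $u\notin S$, the edge is present by item 2. If $u\in S$, then $\mu(v)>\mu(u)+1$ by the definition of $S$, and the edge is present by item 3.

**Repair.** For every $v\in R$,
$$\Pr(v\in F)\le(8dp)^h+e^{-5dg}+(8d)^{g+1}e^{-5d(g+2)}=e^{-\Omega(d^{1.1})}\le e^{-64B}.$$
This event depends only on the clocks of slots within distance $g+1$ of $v$ in $H[R]$. So $F$ is rare.

By Lemma 8, whp $|F^\downarrow|\le e^{-2B}N\le(8d)^{-400d}N/2$. Remove $F^\downarrow$ from the embedding. At least $N/2$ hosts are now free, and Lemma 7, with $8d$ in place of $d$, embeds $F^\downarrow$. ∎

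**Corollary 10.** *Fix $0<\eta\le1/2$. Suppose $A$ is embedded, $W$ is $d$-sparse over $A$, and $|A\cup W|\le n-b$, where $b\to\infty$. Then whp the embedding can be extended to $W$ in time $(1+2\eta)\log(n/b)+O_\eta(d)$.*

*Proof.* At most $|W|/2$ slots of $W$ have more than $4d$ neighbours in $A\cup W$. Embed these by Proposition 9.

Place the other slots of $W$ on arbitrary free hosts. Let each of them claim its incident edges for time $t$, where $\eta^{-4d}e^{-(1-\eta)t}=b/(4n)$. By (1) and Chebyshev's inequality, whp at most $b/2$ of these hosts ring fewer than $4d$ times.

Remove the corresponding slots. They form a set that is $4d$-sparse over the remaining embedded slots, and at least $b$ hosts are free. Apply Proposition 9 again. ∎

## 6. The upper bound in Theorem 1

### Packings

A *fractional packing* is a weighting $w\ge0$ of the slots with $w(N[v])\le1$ for every closed neighbourhood $N[v]$. The next lemma uses standard rounding arguments.

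**Lemma 11.**

*(a) There is a fractional packing of total weight $e^{-\lambda_0}n$, where $\lambda_0\ge0$ and $\lambda_0-\log(1+\lambda_0)\le L$.*

*(b) Let $D,j$ be positive integers. Suppose a fractional packing of total weight $M$ is supported on slots of degree at most $D$. Then its support contains an independent set $I$ with $|I|\ge MD^{-1/j}/8$ such that every slot has at most $j$ neighbours in $I$.*

*Proof.* (a) Let $e^{-\lambda_0}n$ be the maximum weight of a fractional packing. By linear programming duality, there is a weighting $x\ge0$ of the same total weight with $x(N[v])\ge1$ for all $v$. Select each $v$ independently with probability $\min\{1,\lambda_0x_v\}$, and add all undominated slots. Taking expectations gives $\gamma\le(\lambda_0+1)e^{-\lambda_0}n$.

(b) Select each $u$ independently with probability $pw_u$, where $p=D^{-1/j}/4$. Discard $u$ if it has a selected neighbour, or if some neighbour of $u$ has at least $j$ other selected neighbours. Given that $u$ is selected, it is discarded with probability at most $p+Dp^j\le1/2$. The surviving set has the required structure, and its expected size is at least $pM/2$. ∎

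### Absorption

Let $Y$ and $I$ be disjoint sets of slots whose union is independent, and let $g\ge1$. Partition the slots into *groups* as follows. Each $z\in N(I)$ lies in a group $Q_z$ of size $g$, whose other members lie outside $Y\cup N[I]$. All other groups are singletons.

Define a graph $H^+\supseteq H$ by joining two distinct slots whenever $H$ has an edge from the group of one to the group of the other. The two groups may coincide. Any permutation within groups is an automorphism of $H^+$. If $g=1$, then $H^+=H$.

Suppose $\psi$ embeds $H^+-Y$, and label the free hosts $x_y$ for $y\in Y$. Call a pair $(y,u)\in Y\times I$ *ready* if

- **(E1)** $\psi(u)$ is adjacent to $\psi(v)$ for every neighbour $v$ of $y$ in $H^+$; and
- **(E2)** for every $z\in N_H(u)$, the host $x_y$ is adjacent to a chosen host in $\psi(Q_z)$, called the *representative* of $z$.

Suppose there are ready pairs $(y,u_y)$ for all $y\in Y$, with the $u_y$ distinct. Suppose also that each $z$ has the same representative in all pairs in which it occurs. Then Builder's graph contains $H$. To see this, first permute each group so that $z$ sits on its representative. Then put $y$ on $\psi(u_y)$ and move $u_y$ to $x_y$.

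**Lemma 12.** *Let $Y'\subseteq Y$ consist of slots of degree at most $a$ in $H^+$. Let $I'\subseteq I$ consist of slots that have degree at most $D$ and pairwise disjoint neighbourhoods in $H$. Suppose that $k=a+D$ is large, $|I'|\to\infty$, $De^{-g\theta_0}\le1/2$, and*
$$|Y'|\le\Pr(\mathrm{Po}(\theta_0)\ge a)\,\frac{|I'|}{4k^2}.$$
*Then whp, in time $\theta_0+1$, Builder can make ready pairs $(y,u_y)$ for all $y\in Y'$, with distinct $u_y\in I'$.*

*Proof.* Take $Y'$ as the tasks and $I'$ as the resources. A resource $u$ assigned to $y$ succeeds if $\psi(u)$ rings at least $a$ times and, for each $z\in N_H(u)$, some host of $\psi(Q_z)$ rings. These rings suffice to make $(y,u)$ ready. Different resources use disjoint sets of clocks.

For $\theta\le1$, the success probability is at least $(\theta/2a)^a(\theta/2)^D\ge(\theta/2k)^k$. For length $\theta_0$ it is at least $\frac12\Pr(\mathrm{Po}(\theta_0)\ge a)$. Apply Lemma 6(b). ∎

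### Proof of the upper bound

Fix a small $\eta>0$. Put $j=\lceil1/\eta\rceil$ and $g=\lceil160/\eta\rceil$. Let $C$ be sufficiently large in terms of $\eta$, and set
$$\lambda=\max\{\lambda_0,Cm\},\qquad\varepsilon=e^{-\lambda}.$$
By Lemma 11(a), $\lambda\le(1+\eta)L+O_\eta(m)$. It therefore suffices to build $H$ in time $(1+O(\eta))\lambda$.

If $\lambda\ge(1-3\eta)\log n$, place the slots arbitrarily and orient $H$ with outdegrees at most $m$. Let each host claim its out-edges. By (1), whp all hosts finish by time
$$\frac{(1+\eta)\log n+m\log(1/\eta)}{1-\eta}\le(1+O(\eta))\lambda.$$

From now on assume $\lambda<(1-3\eta)\log n$. Then $b=\lfloor\varepsilon^{1+2\eta}n\rfloor\ge\lfloor n^\eta\rfloor$.

**Choosing the sets.** Scale the packing of Lemma 11(a) to total weight $\varepsilon n$, and put $D=\lceil2/\varepsilon\rceil$. Since $\sum_uw_u\deg(u)\le n$, restricting the packing to slots of degree at most $D$ leaves weight at least $\varepsilon n/2$.

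Lemma 11(b), with $1$ in place of $j$, gives an independent set $I_2$ of $\lfloor\varepsilon^3n\rfloor$ such slots with pairwise disjoint neighbourhoods.

The slots within distance two of $I_2$ have total weight at most $(D+1)|I_2|\le\varepsilon n/4$. Delete their weight and apply Lemma 11(b) again. This gives an independent set $I_1$ of $b$ slots of degree at most $D$, such that every slot has at most $j$ neighbours in $I_1$.

The set $I=I_1\cup I_2$ is independent, and $N(I_1)\cap N(I_2)=\emptyset$. Also $g|N[I]|\le6g\varepsilon^{2\eta}n\le n/4$.

At least $n/2$ slots have degree at most $4m$. So we can choose an independent set $Y$ of $b$ such slots outside $N[I]$. Form groups of size $g$ and the graph $H^+$ as above. The slots of $Y$ have degree at most $a=4gm$ in $H^+$.

**Stage 1.** Fix a bijection $y\mapsto u_y$ from $Y$ to $I_1$. Obtain $H^*$ from $H^+-Y$ by joining each $u_y$ to all $H^+$-neighbours of $y$.

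An orientation of $H$ with outdegrees at most $m$ induces an orientation of $H^+$ with outdegrees at most $g^2m$. So $H^*$ has an orientation with outdegrees at most $5g^2m$. By Corollary 10, whp Builder obtains an embedding $\psi$ of $H^*$ in time
$$(1+2\eta)\log(n/b)+O_\eta(m)\le(1+O(\eta))\lambda.$$
Every pair $(y,u_y)$ now satisfies (E1).

**Stage 2.** Play for time $\theta=\eta\lambda$. For each $z\in N(I_1)$, every host in $\psi(Q_z)$ tries to join the at most $j$ hosts $x_y$ with $u_y\in N_H(z)$. Any host of the group that is not lazy does so, and can represent $z$ in all these pairs.

All $g$ hosts of a group are lazy with probability at most $e^{-g\theta/8}\le\varepsilon^{20}$, independently for different groups. By (3), whp this happens for at most $\varepsilon^{10}n$ groups. So the pairs $(y,u_y)$ are ready, with consistent representatives, for all $y$ outside a set $Y'$ of size at most $j\varepsilon^{10}n\le\varepsilon^9n$.

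**Stage 3.** If $Y'$ is empty, we are done. Otherwise $\varepsilon^9n\ge1$, so $|I_2|\ge\varepsilon^3n/2\ge n^{2/3}/2$. Since $C$ is large, we have
$$a+D\le3/\varepsilon,\qquad\Pr(\mathrm{Po}(\theta)\ge a)\ge1/2,\qquad De^{-g\theta}\le1/2.$$
Lemma 12 therefore applies to $Y'$ and $I_2$ with $\theta_0=\theta$. It supplies new partners for all of $Y'$ in time $\eta\lambda+1$. The representatives do not conflict with those of Stage 2, because $N(I_1)\cap N(I_2)=\emptyset$. This proves Theorem 1. ∎

## 7. The upper bound in Theorem 3

Let $c>0$ be a small absolute constant. If $m$ is bounded or $\log\Delta>cm$, then Theorem 1 gives $\tau(H)=O(n\log\Delta)$. So assume that $m$ is large and $\log\Delta\le cm$. Note that $\Delta\ge m$.

Form the layers with $d=m$, $A=\emptyset$ and $W=V(H)$, and take $N=n$. Thus $B=m\log^2m$. Put
$$T=\big\lceil60\big(\sqrt{m\log\Delta}+\sqrt B\big)\big\rceil\le m,\qquad\theta=200\big(\sqrt B+\log\Delta\big).$$
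Let $q=2$ if $\log\Delta\le m^{0.9}$, and let $q=\lceil\sqrt m\rceil$ otherwise. Let $k$ be the least integer with $q^k\ge\theta$. Then $k=O(\log m)$ in the first case and $k\le3$ in the second. In both cases
$$\frac{\theta^2}{80q}\ge70B,\qquad k\theta=O\big(\sqrt m\log^2m+\sqrt{m\log\Delta}\big).\tag{6}$$
We build $H$ in time $m+O(T+k\theta)$.

By (5), the closed neighbourhood of the base has at most $m^{-50m}n$ slots. Embed it by Lemma 7, and place all other slots arbitrarily. Every missing edge now lies in $H[R]$.

### Step 1: leaving a sparse set of missing edges

Orient $H[R]$ with outdegrees at most $m$. Each $v\in R$ pads its list of out-edges with dummy jobs to length $m$, and orders the list uniformly at random. For time $m+T$, its host does one job per ring. Let $X_v$ be the number of its jobs left *undone*. With $\beta=T/(2m)$,
$$\mathbb Ee^{\beta X_v}\le1+\exp\big(\beta m-(m+T)(\beta-\beta^2/2)\big)\le2.$$

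Call a set $S\subseteq R$ of size $s$ *dense* if it spans more than $Ts$ undone edges. This requires $s\ge T$ and $X:=\sum_{v\in S}X_v>Ts$. Hence, if $S$ is dense, then either $X>T\max\{s,m/10\}$ or $X\le Tm/10$.

By the exponential moment bound, the first alternative has probability at most
$$2^s\exp\big(-T^2s/(4m)-T^2/40\big).$$

For the second alternative, condition on all the $X_v$. Any $r$ specified jobs of $v$ are all undone with probability at most $(X_v/m)^r$, independently for different $v$. The sum of the ratios $X_v/m$ over the edges inside $S$, with $v$ the tail of the edge, is at most $sX/m\le Ts/10$. So $S$ is dense with conditional probability at most $(Ts/10)^{Ts}/(Ts)!\le e^{-Ts}$. Altogether,
$$\Pr(S\text{ is dense})\le3^s\exp\big(-T^2s/(4m)-T^2/40\big).$$

A slot lies in at most $\Delta^{2s}$ connected sets of size $s$. So it lies in a connected dense set of size $s$ with probability at most $\Delta^{-20s}e^{-64B}$. In particular, whp there is no connected dense set larger than $s_0=\log n/(10\log\Delta)$.

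Let $F_0$ be the union of the connected dense sets of size at most $s_0$. Membership of $F_0$ is independent for slots at distance more than $2s_0$, and a ball of radius $2s_0$ has at most $2n^{1/5}$ slots. So $F_0$ is rare.

Every dense set has a dense component. Hence whp $R\setminus F_0$ contains no dense set, and its undone edges can be reoriented with outdegrees at most $T$. Let the hosts claim these out-edges during a period of length $2T+\theta$. Let $U_0$ be the set of slots of $R$ whose hosts are lazy in this period. Every missing edge now meets $F_0\cup U_0$.

### Step 2: iterated bridging

By (3), whp $|U_0|\le e^{-\theta/16}n\le\Delta^{-12}n$. Greedily choose slots, called *ports*, at distance at least three from $U_0$ and from each other. Their number is at least
$$\frac n{\Delta^2+1}-|U_0|\ \ge\ |U_0|\sum_{i=1}^kq^i.$$

We play phases $i=1,\dots,k$, each consisting of two halves of length $\theta$. In phase $i$, each $v\in U_{i-1}$ receives $q^i$ new ports. Their hosts are the *backups* of $v$.

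- In the first half, the host of each slot outside $U_{i-1}$ tries to join the backups of that slot's neighbours in $U_{i-1}$. Also, the host of each neighbour of a port of $v$ tries to join the host of $v$. By the distance conditions, these duties fall on different hosts.
- In the second half, each backup of $v$ tries to join the hosts of the neighbours of $v$ outside $U_{i-1}$, and the backups of the neighbours of $v$ in $U_{i-1}$. It claims only edges that are still absent.

A port is *good* if the hosts of all its neighbours rang in the first half, and its own host was not lazy in the second half. Each $v\in U_{i-1}$ that has a good port swaps hosts with one such port. The remaining slots of $U_{i-1}$ form $U_i$.

Given the past, ports fail to be good independently, each with probability at most $\Delta e^{-\theta}+e^{-\theta/8}\le e^{-\theta/10}$. So, conditionally on the history before phase $i$, slots belong to $U_i$ independently, each with probability at most $e^{-\theta q^i/10}$. The corresponding statement holds for $U_0$.

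For $1\le i\le k$, define two sets.

- $F_i$ consists of the $v\in R$ such that some $w\in N[v]$ has more than $\theta/(4q^i)$ neighbours in $U_{i-1}$.
- $F_i'$ consists of the $v\in R$ that have more than $\theta/4$ neighbours whose hosts are lazy in the first half of phase $i$.

Conditionally on the history before $U_{i-1}$ is generated,
$$\Pr(v\in F_i)\le(\Delta+1)\big(\Delta e^{-\theta q^{i-1}/10}\big)^{\theta/(4q^i)}\le(\Delta+1)e^{-\theta^2/(80q)}.$$
Similarly, conditionally on the history before phases $i$ and $k$ respectively,
$$\Pr(v\in F_i')\le(\Delta e^{-\theta/8})^{\theta/4}\le e^{-\theta^2/80},\qquad\Pr(v\in U_k)\le e^{-\theta^2/10}.$$
In each case, the events for slots at distance more than four are independent. Since $\Delta\le e^m$, (6) shows that all these sets are rare. Put
$$F=F_0\cup U_k\cup\bigcup_{i=1}^k(F_i\cup F_i').$$
By Lemma 8, whp $|F^\downarrow|\le e^{-2B}n$.

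We claim that $H-F$ is now embedded. Each $v\in U_0\setminus F$ moves exactly once, say in phase $i$. Since $v\notin F_i$, each neighbour of $v$ outside $U_{i-1}$ has at most $\theta/4$ edges to claim in the first half. It claims them all unless its host is lazy.

Since $v\notin F_i'$, the new host of $v$ therefore lacks at most $\theta/4$ edges to these neighbours after the first half. Since $v\notin F_i$, it needs at most $\theta/4$ edges to backups of the other neighbours. It rings at least $\theta/2$ times in the second half, so it obtains all these edges.

Thus after phase $i$, all edges from $v$ to slots outside $U_i$ are present, and their ends never move again. For an edge of $H-F$ that meets $U_0$, apply this to the end that moves last. Any other edge of $H-F$ was present after Step 1. It can be affected only by the move of a good port, and in that case it was rebuilt in the first half of that phase. This proves the claim.

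### Step 3: completion

Choose an independent set $Y$ of $b=\lfloor e^{-B}n\rfloor$ slots of degree at most $4m$. Remove $F^\downarrow\cup Y$ from the embedding, which frees at least $b$ hosts.

If $F^\downarrow\ne\emptyset$, then $e^{-2B}n\ge1$. So $b\ge\sqrt n/2$ and $|F^\downarrow|\le2e^{-B}b$. By Lemmas 8 and 7, whp we can embed $F^\downarrow\setminus Y$ in time at most $1$. In either case, $H-Y$ is now embedded.

If $Y\neq\emptyset$, then $n\ge e^B$. Greedily choose a set $I$ outside $N[Y]$, with pairwise distances at least three and with $|I|\ge n/(2\Delta^2+2)\ge\sqrt n$. Apply Lemma 12 with $g=1$, $a=4m$, $D=\Delta$ and $\theta_0=\log(2\Delta)$. Its size condition follows from (2), since
$$e^{-B}\le\frac{(8m)^{-4m}}{8(\Delta^2+1)(\Delta+4m)^2}.$$
This completes a copy of $H$. By (6), Theorem 3 follows. ∎

## 8. Proof of Theorem 4

Suppose $\tau(H)=O(n)$. Proposition 5(a) gives $\gamma=\Omega(n)$. If the $k$-core has more than $k^{-k/5}n$ slots, apply Proposition 5(b) to it, with $\rho\ge k/2$ and $\kappa\le1+(k/5)\log k$. This gives $\tau(H)=\Omega(k^{1/5}n)$, so $k$ is bounded.

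For the converse, let $C_k$ be the vertex set of the $k$-core. Suppose that $\gamma=\Omega(n)$ and $|C_k|\le k^{-200k}n$ for all $k\ge k_0$, where $k_0$ is a large constant. Put $k_i=2^ik_0$ and $W_i=C_{k_i}\setminus C_{2k_i}$.

The $k$-core is obtained by repeatedly deleting vertices of degree less than $k$. Hence $W_i$ is $2k_i$-sparse over $C_{2k_i}$, and $V(H)\setminus C_{k_0}$ is $k_0$-sparse over $C_{k_0}$. In particular,
$$e(H)\le k_0n+\sum_i2k_i|W_i|=O(n).$$

Since $L=O(1)$, Lemma 11 gives, as in Section 6, an independent set $I$ of $\Omega(n)$ slots with pairwise disjoint neighbourhoods and with degrees at most a constant $D$. Shrink $I$ by a constant factor so that $|N[I]|\le n/4$.

Choose an independent set $Y$ of $\lfloor\delta n\rfloor$ slots of bounded degree outside $N[I]$. Take the constant $\delta>0$ small enough for Lemma 12 to apply with $g=1$ and $\theta_0=\log(2D)$.

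Embed the nonempty sets $W_i\setminus Y$ in decreasing order of $i$, using Lemma 7. There are $O(\log n)$ of them, so whp every application succeeds, and the total time is at most $1$. Embed the rest of $H-Y$ by Corollary 10, and finish with Lemma 12. The total time is $O(1)$, so $\tau(H)=O(n)$. ∎

## References

1. M. Anastos, M. Collares, J. Erde, M. Kang, D. Schmid and G. B. Sorkin, *Optimally building spanning graphs in semirandom graph processes*, arXiv:2509.26028.
2. N. C. Behague, T. G. Marbach, P. Prałat and A. Ruciński, *Subgraph games in the semi-random graph process and its generalization to hypergraphs*, arXiv:2105.07034.
3. O. Ben-Eliezer, L. Gishboliner, D. Hefetz and M. Krivelevich, *Very fast construction of bounded-degree spanning graphs via the semi-random graph process*, Random Structures & Algorithms 57 (2020), 892–919; arXiv:1907.08031.
4. O. Ben-Eliezer, D. Hefetz, G. Kronenberg, O. Parczyk, C. Shikhelman and M. Stojaković, *Semi-random graph process*, Random Structures & Algorithms 56 (2020), 648–675.
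5. A. Frieze, P. Gao, C. MacRury, P. Prałat and G. B. Sorkin, *Building Hamiltonian cycles in the semi-random graph process in less than $2n$ rounds*, European Journal of Combinatorics 126 (2025), 104122.
6. P. Gao, C. MacRury and P. Prałat, *Perfect matchings in the semirandom graph process*, SIAM Journal on Discrete Mathematics 36 (2022).
7. S. L. Hakimi, *On the degrees of the vertices of a directed graph*, Journal of the Franklin Institute 279 (1965), 290–308.
8. O. Parczyk and E. Schinzel, *Triangle factors in the semi-random graph process*, arXiv:2611.13959.
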